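# Saturation field entropy of the kagome Ising antiferromagnet: seventeen proven decimals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The residual entropy of the kagome Ising antiferromagnet at its saturation field is shown to be $S_{\rm kag}/k_B=0.3878002442530463780(13)$, where the error is a rigorous bound. The proof applies Temple's inequality on a cylinder to a trial vector built from $4\times4$ corner transfer matrices, and its arithmetic can be checked by hand. The error is about $10^9$ times smaller than the best previous rigorous one, and about 500 times smaller than that of the best numerical estimate. The value $0.393589(6)$ reported by Varma is excluded.

## I. Introduction

An Ising antiferromagnet at its saturation field can reverse any set of mutually non-adjacent spins at no cost in energy, and so keeps an extensive entropy at zero temperature [1]. The kagome lattice is of particular interest because it describes the decoupled planes of the spin ice Dy$_2$Ti$_2$O$_7$ in a [111] field [2]. Its saturation entropy is two thirds of the monomer-dimer entropy per vertex of the honeycomb lattice, for which no exact solution is known.

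The Bethe approximation gives $0.38772$ per spin [2,3], in units of $k_B$. Varma [4] obtained $0.393589(6)$ from exact partition functions of finite lattices. Later work favours a value close to the Bethe one. Abért, Csikvári and Hubai [5] used the moments of the matching measure to bound the honeycomb entropy within about $1.6\times10^{-9}$, which is the best rigorous result known to us. Tensor network calculations gave twelve decimals [6] and, most recently, $0.387800244253046$ [7]. These come without a proven error bound.

Here we prove that

$$0.3878002442530463767<S_{\rm kag}<0.3878002442530463793. \tag{1}$$

In Sec. II the plane is replaced by a cylinder, with an explicit error. In Sec. III the largest eigenvalue of the cylinder is bounded from both sides, with an error quadratic in the residual of a trial vector. In Sec. IV we specify the vector and evaluate the bounds.

The trial vector is of Baxter's type [8], in the form suited to the honeycomb lattice [9]. Chan and Rechnitzer [10] used such vectors to obtain rigorous bounds for hard squares. Their upper bounds rest on the Collatz–Wielandt formula, which involves every configuration of a row. We use Temple's inequality [11] instead and reduce it to four traces of small matrices. This allows a cylinder with $2^{43}$ row states.

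The Hamiltonian is

$$\mathcal H=\sum_{\langle i,j\rangle}s_is_j-4\sum_i s_i,\qquad s_i=\pm1 .$$

Share the field term of each spin between its two triangles. A triangle with $0,1,2,3$ down spins then has energy $-3,-3,1,9$, so the ground states are those with at most one down spin per triangle. The triangles are the vertices of a honeycomb lattice and the spins are its edges. The ground states are therefore the matchings of the honeycomb lattice. A unit cell has two vertices and three edges, and the entropy per cell is $3S_{\rm kag}$.

Throughout, $\|\cdot\|$ is the Euclidean norm (Hilbert–Schmidt for matrices) and $\|\cdot\|_{\rm op}$ is the operator norm.

## II. Cylinders

Roll the honeycomb lattice into a cylinder whose rows are zigzag rings of $L$ cells. Give an edge the value $1$ if it is in the matching and $0$ otherwise. A vertex has weight $t(\sigma,\tau,\tau')=1$ if $\sigma+\tau+\tau'\le1$, and $0$ otherwise. As matrices in $\tau,\tau'$,

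$$t_0=\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad t_1=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$

The transfer matrix between the edges entering and leaving a row is

$$T(\sigma,\sigma')={\rm Tr}\,\big(t_{\sigma_1}t_{\sigma'_1}\cdots t_{\sigma_L}t_{\sigma'_L}\big).$$

Its entries are positive. Its Perron eigenvalue $\Lambda_L$ is the growth factor per row, and the Perron vector is translation invariant. Transposing $T$ amounts to translating one argument, so $T$ is symmetric on translation-invariant vectors.

The cylinder approximates the plane as follows:

$$\Big|\,3S_{\rm kag}-\frac1L\log\Lambda_L\Big|\le\frac{4^{1-L}}{L}. \tag{2}$$

We prove this by comparing moments, as in Ref. [5]. The Heilmann–Lieb theorem [12] states that, for a finite graph of maximum degree three, the generating polynomial of matchings is $\prod_i(1+zy_i)$ with $0\le y_i\le8$. Adding factors with $y_i=0$ if necessary, we may take one factor per cell.

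The power sum $\sum_iy_i^k$ is proportional to the $k$th Mayer coefficient. It is thus a sum over connected subgraphs with at most $k$ edges, with weights that depend only on $k$ and the isomorphism type. A path that winds around the cylinder has at least $2L$ edges. Connected subgraphs with fewer edges therefore correspond one to one, up to translation, on the cylinder and in the plane. The power sums per cell of the two infinite lattices agree for $k<2L$.

Now put $y=4+4\cos\psi$. Then

$$\log(1+y)=2\log2-2\sum_{k\ge1}\frac{(-1/2)^k}{k}\cos k\psi ,$$

and $\cos k\psi$ is a polynomial of degree $k$ in $y$. The terms with $k<2L$ contribute equally to the two entropies. The others contribute at most $2\cdot4^{-L}/L$ in modulus to each. This proves (2).

We also need the Hilbert–Schmidt norm of $T$. The matrix $t_0\otimes t_0+t_1\otimes t_1$ has characteristic polynomial $(x+1)(x^3-3x^2-x+1)$. The cubic has one root in $(3.2,\,3.21433)$ and two in $(-1,1)$. Hence

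$$\|T\|^2={\rm Tr}\,(t_0\otimes t_0+t_1\otimes t_1)^{2L}<3.21433^{2L}+3. \tag{3}$$

## III. Kagome lattice

### A. Transfer matrix: two-sided bound

On every edge, pass to the orthonormal basis $(2,1)/\sqrt5$, $(-1,2)/\sqrt5$. This is the weak-graph transformation about the Bethe solution [3,13]. The vertex weight becomes $(4/\sqrt5)\,a$, where $a$ is a fully symmetric tensor with

$$a_0=\begin{pmatrix}1&0\\0&-\frac14\end{pmatrix},\qquad a_1=\frac14\begin{pmatrix}0&-1\\-1&1\end{pmatrix}.$$

Let $\tilde T$ be the transfer matrix built from $a$. Its largest eigenvalue $\lambda$ satisfies $\Lambda_L=(16/5)^L\lambda$.

For a real translation-invariant vector $\phi$, set $\nu_k=\langle\phi,\tilde T^k\phi\rangle$ and $\rho=\nu_1/\nu_0$. Suppose that $\rho>0$ and $\|\tilde T\|^2<\frac{13}9\rho^2$. Since $\lambda\ge\rho$, every other eigenvalue has modulus below $\frac23\rho$. So $(\tilde T-\lambda)(\tilde T-\frac23\rho)$ is positive semidefinite on the invariant vectors. Its expectation in $\phi$ gives Temple's inequality,

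$$\rho\le\lambda\le\rho\Big[1+3\Big(\frac{\nu_0\nu_2}{\nu_1^2}-1\Big)\Big]. \tag{4}$$

Take real symmetric $4\times4$ matrices $F_0,F_1$ and an invertible $C={\rm diag}(c_0,\dots,c_3)$. Our trial vector is

$$\phi(\sigma)={\rm Tr}\,(A_{\sigma_1}\cdots A_{\sigma_L}),\qquad A_\sigma=C^{-1}F_\sigma .$$

Define the symmetric $8\times8$ matrices

$$K=\sum_\tau a_\tau\otimes F_\tau=\begin{pmatrix}F_0&-F_1/4\\-F_1/4&(F_1-F_0)/4\end{pmatrix},\qquad G_\sigma=a_\sigma\otimes C^{-1}.$$

Then $\tilde T\phi$ has the same form as $\phi$, with $B_\sigma=G_\sigma K$ in place of $A_\sigma$. It follows that $\nu_k={\rm Tr}\,M_k^L$, where

$$M_0X=\sum_\sigma A_\sigma XA_\sigma^T,\quad M_1X=\sum_\sigma B_\sigma XA_\sigma^T,\quad M_2X=\sum_\sigma B_\sigma XB_\sigma^T .$$

These maps act on spaces of dimension $16$, $32$ and $64$.

### B. Transfer matrix: ratios

The leading eigenvalue $m_k$ of $M_k$ will be close to a ratio of two traces. Let $N$ be the $8\times4$ matrix with blocks $CF_0$ and $CF_1$. For numbers $\zeta,\xi$, put

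$$R=KN-\zeta NC,\qquad Q=N^TN-\xi C^4,\qquad \Gamma=K^4-\frac{\zeta^4}{\xi}NN^T .$$

The equations $R=Q=0$ are Baxter's corner transfer matrix equations. We do not assume that they hold exactly. The blocks of $R$ are the symmetric matrices

$$\begin{aligned}R^{(0)}&=F_0CF_0-\tfrac14F_1CF_1-\zeta\,CF_0C,\\ R^{(1)}&=\tfrac14\,(F_1CF_1-F_0CF_1-F_1CF_0)-\zeta\,CF_1C .\end{aligned} \tag{5}$$

Let $J_\sigma$ embed $\mathbb R^4$ as block $\sigma$ of $\mathbb R^8$. The symmetry of $a$ gives $G_\sigma N=KJ_\sigma$, and therefore

$$\sum_\sigma G_\sigma NCF_\sigma=KN,\qquad\sum_\sigma G_\sigma NN^TG_\sigma=K^2 .$$

These identities supply approximate right and left eigenvectors for all three maps:

$$\begin{aligned}
M_0C^2&=\xi C^2+C^{-1}QC^{-1},\\
M_0^TC^4&=N^TN=\xi C^4+Q,\\[3pt]
M_1N&=\zeta^2N+\zeta RC^{-1}+\textstyle\sum_\sigma G_\sigma RF_\sigma C^{-1},\\
M_1^T(NC^2)&=K^2N=\zeta^2NC^2+\zeta RC+KR,\\[3pt]
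M_2K^2&=(\zeta^4/\xi)K^2+\textstyle\sum_\sigma G_\sigma\Gamma G_\sigma,\\
M_2^T(NN^T)&=K^4=(\zeta^4/\xi)NN^T+\Gamma .
\end{aligned} \tag{6}$$

Define

$$Z_0={\rm Tr}\,C^6,\quad Z_1=\|NC\|^2,\quad Z_2=\|KN\|^2,\quad Z_3={\rm Tr}\,K^6 .$$

If $x,y$ are the right and left vectors of $M_k$ in (6), then $y\cdot x=Z_k$ and $y\cdot M_kx=Z_{k+1}$. The estimate for $m_k$ is thus $Z_{k+1}/Z_k$.

### C. Transfer matrix: error of the ratios

Let $M$ be a real matrix with $\|M-E\|_{\rm op}\le0.34$, where $E$ is an orthogonal projector of rank one. The eigenvalues of $M$ lie within $0.34$ of $0$ or $1$. By continuity from $E$, exactly one of them, $m$, lies near $1$, and it is real.

Suppose that $Mx=\mu x+r$ and $M^Ty=\mu y+l$, with $y\cdot x\ge1$ and $\|l\|\,\|r\|\le10^{-6}$. Suppose also that $\mu$ and $\bar\mu=(y\cdot Mx)/(y\cdot x)$ are within $10^{-3}$ of $1$. Then

$$|m-\bar\mu|\le7\,\|l\|\,\|r\| . \tag{7}$$

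To prove this, write

$$f(z)=y\cdot(z-M)^{-1}x=\frac{y\cdot x}{z-\mu}+\frac{y\cdot r+l\cdot(z-M)^{-1}r}{(z-\mu)^2}.$$

On the circle $|z-1|=\frac12$ the resolvent has norm at most $1/0.16$. Let $\Pi$ be the spectral projector of $m$. Integrating $f$ around the circle gives

$$|y\cdot\Pi x-y\cdot x|\le13\,\|l\|\,\|r\| .$$

When $(z-\bar\mu)f$ is integrated, the terms without the resolvent cancel by the definition of $\bar\mu$. This leaves

$$|(m-\bar\mu)\,y\cdot\Pi x|\le6.3\,\|l\|\,\|r\| .$$

The two bounds imply (7).

## IV. Corner transfer matrices

### A. Matrices and residuals

We take

$$C={\rm diag}(1,\,-0.251974320795,\,-0.0165409736,\,0.0095273088),$$
$$\zeta=1.00025198036116,\qquad\xi=1.00025400653962,$$

and the matrices $F_\sigma$ of Table I. These numbers are exact by definition. They were found by iterating $R=Q=0$ by hand, but the proof does not depend on their origin.

**Table I.** The symmetric matrices $F_0,F_1$ and their residuals (5). The residuals are correct to one unit in the last place shown.

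| $ij$ | $F_0$ | $F_1$ | $10^{15}R^{(0)}$ | $10^{15}R^{(1)}$ |
|---|---|---|---|---|
| 00 | 1 | −0.00016822389402 | −1.808568 | 0.65 |
| 01 | −0.00004985258957 | 0.0632472776265 | 6.35 | −6.2876 |
| 02 | 0.00000080969967 | −0.00001466481042 | −5.9 | −2.0 |
| 03 | 0.00000141833806 | 0.00000644285353 | −2.5 | −0.3 |
| 11 | −0.0166184531534 | 0.0150510860457 | −2.329 | 0.266 |
| 12 | −0.0010627232 | −0.00020308852 | 6.6 | −7.8 |
| 13 | 0.00006658265 | −0.0003528815 | −9.2 | −4.3 |
| 22 | −0.0011036049 | 0.0000869301 | 1.5 | 11.0 |
| 23 | −0.0001262526 | −0.0001192515 | −9.0 | 1.8 |
| 33 | 0.0000719275 | −0.0001174093 | −4.2 | −0.3 |

Let $N_j$ and $R_j$ be the columns of $N$ and $R$, and put $n_j=\|N_j\|^2$. To the same accuracy, the diagonal entries $Q_{jj}=n_j-\xi c_j^4$ are

$$10^{15}Q_{jj}=-0.535587,\quad2.7541,\quad-51.77,\quad-2.32 .$$

The sums that need the most digits are

$$\begin{aligned}
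(F_0CF_0)_{00}&=1-6.26218591613\times10^{-10},\\
(F_1CF_1)_{00}&=-1.007923949507132181\times10^{-3},\\
(F_1CF_1)_{01}&=-2.5050426404827893\times10^{-4},\\
(F_0CF_1+F_1CF_0)_{01}&=0.06351231795568566060,\\
n_0&=1.000254006539619464413,\\
n_1&=0.00403213841859113521 .
\end{aligned}$$

Set $\delta=6\times10^{-14}$. Then $\|R\|\le\delta$, $|Q_{jj}|\le\delta$ and $c_j^4\le n_j\le1.001\,c_j^4$. For $i\ne j$, the symmetry of $K$ gives

$$\zeta(c_i-c_j)Q_{ij}=N_i\cdot R_j-N_j\cdot R_i .$$

Hence $|Q_{ij}|\le1.02\,\delta$ and $\|Q\|\le4.1\,\delta$.

The estimate for $m_1/m_0$ is $\kappa=Z_0Z_2/Z_1^2$. We have

$$Z_1=\xi Z_0+U,\qquad Z_2=\zeta^2Z_1+2\zeta W+\|R\|^2,$$

where $Z_1\simeq1.00051001$ and

$$U=\sum_jc_j^2Q_{jj}\simeq-0.37510\times10^{-15},$$
$$W=\sum_{\sigma,i,j}c_ic_j(F_\sigma)_{ij}R^{(\sigma)}_{ij}\simeq-1.60545\times10^{-15}.$$

Up to terms below $10^{-26}$,

$$\log\kappa=\log\frac{\zeta^2}{\xi}+\frac{2W}{\zeta Z_1}-\frac U{Z_1}.$$

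The first term is $2.4992295346110099\times10^{-4}$. The other two add up to $-2.83354\times10^{-15}$, with an uncertainty below $4\times10^{-20}$ from the rounding of the residuals. Thus

$$\log\kappa=2.499229534582674\times10^{-4}\pm10^{-19}. \tag{8}$$

### B. The spectrum of $K$

Since $KN_j=\zeta c_jN_j+R_j$, the symmetric matrix $K$ has an eigenvalue $k_j$ with $|k_j-\zeta c_j|\le\delta/c_j^2$. These four eigenvalues are distinct, and $\sum_jk_j^2$ is within $3\times10^{-11}$ of $\zeta^2\,{\rm Tr}\,C^2\simeq1.0643916407$. On the other hand,

$${\rm Tr}\,K^2=\tfrac{17}{16}\|F_0\|^2+\tfrac3{16}\|F_1\|^2-\tfrac18{\rm Tr}\,F_0F_1\simeq1.0643928591 .$$

The remaining four eigenvalues $\epsilon$ of $K$ therefore satisfy

$$\sum\epsilon^2<1.22\times10^{-6}. \tag{9}$$

In particular, every eigenvalue other than $k_j$ is at least $0.8|c_j|$ away from $\zeta c_j$. If $v_j$ is the unit eigenvector of $k_j$ and $\theta_j$ is its angle with $N_j$, then

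$$\sin\theta_j\le1.25\,\delta/|c_j|^3 .$$

We first bound $\Gamma$. We have

$$\Big|k_j^4-\frac{\zeta^4}{\xi}n_j\Big|\le(4.01|c_j|+1.001)\,\delta,$$
$$\frac{\zeta^4}{\xi}\,\|N_jN_j^T-n_jv_jv_j^T\|=\frac{\zeta^4}{\xi}\sqrt2\,n_j\sin\theta_j\le1.8\,|c_j|\,\delta .$$

Summing over $j$ and adding the part of $K^4$ that belongs to the eigenvalues $\epsilon$ gives

$$\|\Gamma\|\le12\,\delta+\Big(\sum\epsilon^2\Big)^2<2.21\times10^{-12}. \tag{10}$$

We next compare $Z_3$ with the other traces. Put $h_j=\|KN_j\|^2/n_j$. Then $|k_j^2-h_j|\le1.001\sin^2\theta_j$, and so $|k_j^6-h_j^3|\le5\delta^2/c_j^2$. Consequently

$$\Big|Z_3-\sum_jh_j^3\Big|\le\Big(\sum\epsilon^2\Big)^3+3\times10^{-22}.$$

Write $n_j=\xi c_j^4(1+p_j)$ and $h_j=\zeta^2c_j^2(1+q_j)$, and let $\langle\cdot\rangle$ be the average with weights $c_j^6/Z_0$. Then

$$\frac{Z_1}{Z_0}=\xi\langle1+p\rangle,\qquad\frac{Z_2}{Z_0}=\xi\zeta^2\langle(1+p)(1+q)\rangle,\qquad\frac{\sum_jh_j^3}{Z_0}=\zeta^6\langle(1+q)^3\rangle .$$

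Here $|p_j|\le\delta/c_j^4$ and $|q_j|\le2.01\,\delta/|c_j|^3$. Both are below $10^{-5}$, and $\langle p^2+q^2\rangle<6\times10^{-23}$. The linear terms cancel in the combination

$$\log\frac{\langle(1+q)^3\rangle\,\langle1+p\rangle^3}{\langle(1+p)(1+q)\rangle^3}\le8\langle p^2+q^2\rangle .$$

Since $\sum_jh_j^3>1$, we conclude from (9) that

$$\log\frac{Z_3Z_1^3}{Z_2^3Z_0}<1.82\times10^{-18}. \tag{11}$$

The same formulas show that the three ratios $Z_{k+1}/Z_k$ lie between $1.0002$ and $1.0008$, as do $\xi$, $\zeta^2$ and $\zeta^4/\xi$.

### C. The leading eigenvalues

To apply (7), we change basis with $g=|C|^{1/2}$, which acts as $1\otimes g$ on $\mathbb R^8$. The matrix $\hat A_\sigma=gA_\sigma g^{-1}$ equals the symmetric matrix $g^{-1}F_\sigma g^{-1}$ up to the signs of its rows. Let $e$ denote the projector on the first coordinate. The absolute row sums of these symmetric matrices give

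$$\|\hat A_0-e\|_{\rm op}<0.094,\qquad\|\hat A_0\|_{\rm op}<1.001,\qquad\|\hat A_1\|_{\rm op}<0.197 .$$

In the new basis,

$$\hat B_0=\frac1{16}\begin{pmatrix}16\hat A_0&-4\hat A_1\\\hat A_1&\hat A_0-\hat A_1\end{pmatrix},\qquad\hat B_1=\frac1{16}\begin{pmatrix}\hat A_1&\hat A_0-\hat A_1\\-4\hat A_0-\hat A_1&2\hat A_1-\hat A_0\end{pmatrix}.$$

The operator norm of a block matrix is at most that of the matrix of its block norms. This gives $\|\hat B_0-e\|_{\rm op}<0.12$ and $\|\hat B_1\|_{\rm op}<0.29$. Each $M_k$ is therefore within

$$2(0.12)+0.12^2+0.29^2<0.34$$

of $e\otimes e$ in operator norm, as Sec. III C requires.

Under the change of basis, right vectors become $gXg$ and left vectors become $g^{-1}Xg^{-1}$. Their scalar products $Z_k\ge1$ are unchanged. We use $\|g^{-1}\|_{\rm op}^2<105$, $\|a_0\|_{\rm op}=1$, $\|a_1\|_{\rm op}<0.41$ and $\|K\|_{\rm op}<1.001$. The residuals in (6) then obey

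$$\begin{aligned}
k=0:&\quad\|l\|,\ \|r\|\le105\,\|Q\|,\\
k=1:&\quad\|l\|,\ \|r\|\le3\cdot105\,\|R\|,\\
k=2:&\quad\|l\|\le105\,\|\Gamma\|,\qquad\|r\|\le1.17\cdot105\,\|\Gamma\| .
\end{aligned}$$

By (7) and (10), $|m_k-Z_{k+1}/Z_k|$ is below $5\times10^{-21}$ for $k=0,1$ and below $4.5\times10^{-19}$ for $k=2$. In particular all $m_k>1$. With (11) we obtain

$$\Big|\log\frac{m_1}{m_0}-\log\kappa\Big|\le10^{-20},\qquad\log\frac{m_0m_2}{m_1^2}<2.3\times10^{-18}. \tag{12}$$

### D. The entropy

Choose $L=43$. Each $M_k$ has at most $63$ further eigenvalues, all of modulus at most $0.34$. Since $63\times0.34^{43}<5\times10^{-19}$, the moment $\nu_k$ equals $m_k^L$ to this relative accuracy. From (12),

$$\Big|\frac1L\log\rho-\log\kappa\Big|<4\times10^{-20},\qquad\frac{\nu_0\nu_2}{\nu_1^2}-1<1.01\times10^{-16}.$$

The first estimate and (8) give $(16/5)^L\rho>3.20079^L$. By (3),

$$\frac{\|\tilde T\|^2}{\rho^2}<\frac{3.21433^{86}+3}{3.20079^{86}}<1.44<\frac{13}9 .$$

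So (4) applies, and $0\le L^{-1}\log(\lambda/\rho)<7.1\times10^{-18}$. The error in (2) is below $10^{-26}$. Altogether,

$$-5\times10^{-20}<3S_{\rm kag}-\log\frac{16}5-\log\kappa<7.2\times10^{-18}.$$

Inserting (8) and $\log(16/5)\simeq1.16315080980568086307$ proves (1). Equivalently, the monomer-dimer entropy per vertex of the honeycomb lattice is

$$\tfrac32S_{\rm kag}=0.581700366379569567\pm2\times10^{-18}.$$

Table II compares this result with earlier ones. It confirms the estimates of Refs. [6,7] and lies $5.8\times10^{-3}$ below that of Ref. [4].

**Table II.** Saturation entropy per kagome spin, in units of $k_B$. Honeycomb values have been multiplied by $2/3$.

| Source | Value | Error | Proven |
|---|---|---|---|
| Bethe approximation [2,3] | 0.38772 | none given | no |
| Finite lattices [4] | 0.393589(6) | as shown | no |
| Matching measure [5] | 0.387800244 | $1\times10^{-9}$ | yes |
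| Tensor network [6] | 0.387800244253 | $10^{-12}$ | no |
| Tensor network [7] | 0.387800244253046 | $7\times10^{-16}$ | no |
| This work | 0.3878002442530463780 | $1.3\times10^{-18}$ | yes |

In spin ice, three of every four spins lie in the kagome planes. The decoupled-plane model therefore predicts a peak of $\frac34N_Ak_BS_{\rm kag}=2.418$ J K$^{-1}$ mol$^{-1}$, in place of the $2.454$ of Ref. [4]. The measured peak in Dy$_2$Ti$_2$O$_7$ is about $2.1$ at $1$ K [4,14], so most of the difference from experiment remains.

## V. Summary

We have proven the first seventeen decimals of the saturation entropy of the kagome Ising antiferromagnet, $S_{\rm kag}/k_B=0.38780024425304637\ldots$ The Heilmann–Lieb theorem reduces the plane to a cylinder, and Temple's inequality bounds the largest eigenvalue of the cylinder. The identities (6) express the required moments through four traces.

The width of the resulting interval is set mainly by the sixth powers of the discarded eigenvalues of $K$. This is why $4\times4$ matrices suffice to go beyond double-precision calculations. The identities hold for matrices of any size, and we expect larger ones to give further digits.
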